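# Quantization beyond WKB, broad resonances and exponential radial barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantization rule is proved for the broad $s$-wave resonances of the barriers $P(r)e^{-\lambda r}$, with $P$ a polynomial. For the benchmark barrier $V_0r^2e^{-\lambda r}$, at every strength $V_0>0$, it gives the position and width of all but finitely many resonances, with error estimates. These resonances do not form a single string. They settle on a periodic chain of circular arcs and straight rungs, and their number in $|k|\le R$ is $4R^2/\lambda^2+O(R)$.

## 1 Introduction

A particle held behind a radial barrier eventually escapes. The decay is described by the complex energies $\epsilon=k^2=E-i\Gamma/2$ at which the regular solution of the Schrödinger equation is purely outgoing [1]. The basic questions are where these resonances lie and how many there are. Since the work of Bain, Bardsley, Junker and Sukumar (BBJS) [2], the standard test case has been

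$$V(r)=V_0r^2e^{-\lambda r}.\tag{1}$$

Fernández-García and Rosas-Ortiz [3] answered both questions in the WKB approximation, for the levels below the barrier top. They fix $E$ by setting the action in the well equal to $(n+\frac34)\pi$, and obtain $\Gamma$ from the tunnelling factor. Their rule requires $\tau\Gamma\ll8$, with $\tau$ the classical period, and it reaches only finitely many resonances.

Refined approximations extend past the barrier top [4], and there is a rigorous theory in the semiclassical limit [5]. At fixed $V_0$, numerical work shows a sequence of resonances running down the $k$-plane [6]. To our knowledge, its continuation has not been determined. The known distribution theorems concern potentials of compact support, for which the count is linear in $R$, and some super-exponentially decaying ones [7]; see [8] for recent progress. The pure exponential is solvable by Bessel functions [9]. For $r^pe^{-r}$, the best global result we know is the resonance-free region of Brown and Eastham [10]. It gives $|\mathrm{Re}\,k|\le C|k|^{p/(p+1)}$, that is, $C|k|^{2/3}$ for (1).

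Below we locate all but finitely many resonances of (1), with no semiclassical assumption. Among the consequences are

$$N(R)=\frac{4R^2}{\lambda^2}+O(R),\qquad \limsup_{|k|\to\infty}\mathrm{Re}\,k=\frac{\sqrt{V_0}}{\lambda}.\tag{2}$$

Here $N(R)$ counts the zeros of the Jost function with $\mathrm{Im}\,k<0$ and $|k|\le R$, and the upper limit is taken over these zeros. The order of the remainder is optimal. There are infinitely many antibound states exactly when $V_0<\lambda^4/16$.

Section 2 recalls the Jost series and derives two bounds on it. Section 3 obtains the quantization rule (Theorem 1) and the counting law (Theorem 2) for polynomial prefactors of any degree. They are applied to the BBJS barrier in Theorem 3 and to the other degrees in Theorem 4. Section 4 treats the supersymmetric partners considered in [3] and closes with some remarks.

## 2 Resonances and exponential barriers

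Take $1/\lambda$ as the unit of length and consider

$$-\psi''+P(r)e^{-r}\psi=k^2\psi,\qquad P(r)=g\,(r^p+br^{p-1}+\cdots),\tag{3}$$

with $\psi(0)=0$. The polynomial $P$ is real, $p\ge1$ and $g>0$. The barrier (1) has $p=2$, $b=0$ and $g=V_0/\lambda^4$. We work with the variable

$$\nu=2ik=x+iy,\qquad\text{so that}\qquad \mathrm{Re}\,k=\frac y2,\quad E=\frac{y^2-x^2}{4},\quad \Gamma=xy.\tag{4}$$

Write $\mathbb N=\{1,2,\dots\}$, $d(\nu)=\mathrm{dist}(\nu,\mathbb N)$ and $\alpha=\max(0,1-2/p)$. The positive constants $c,C$ may change from line to line.

### 2.1 The Jost series revisited

The expansion of the outgoing solution in powers of $e^{-r}$ is classical, as are the poles it produces [11]. We need it in a form suited to estimates. Put $D=d/dr$ and define operators on polynomials by

$$A_s=w(s-D)\,P,\qquad w(s)=\frac1{s(s-\nu)},$$

where $P$ acts by multiplication. Substitution in (3) gives the Jost solution and the Jost function,

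$$f=e^{ikr}\sum_{m\ge0}e^{-mr}Q_m(r),\qquad F(\nu)=\sum_{m\ge0}Q_m(0),\qquad Q_m=A_m\cdots A_1 1.\tag{5}$$

Let $\xi_l,\eta_l$ be independent variables with density $e^{-t}$ on $t>0$, and denote averages by $\langle\cdot\rangle$. Since $\langle\xi^l\rangle=l!$, every polynomial $h$ satisfies $(s-D)^{-1}h(r)=s^{-1}\langle h(r+\xi/s)\rangle$. By iteration,

$$(A_{s+m}\cdots A_{s+1}1)(r)=\frac{\big\langle\prod_{a=1}^mP(r+X_a+\cdots+X_m)\big\rangle}{\prod_{l=1}^m(s+l)(s+l-\nu)},\qquad X_l=\frac{\xi_l}{s+l}+\frac{\eta_l}{s+l-\nu}.\tag{6}$$

There is a constant $C_P$ such that $|P(z)|\le C_P\sigma^{-p}e^{\sigma|z|}$ for $z\in\mathbb C$ and $0<\sigma\le1$. For $P=gr^2$ one can take $C_P=4g/e^2$. Choose numbers $\sigma_l\in(0,1]$ with

$$2(\sigma_1+\cdots+\sigma_l)\le\min(|s+l|,|s+l-\nu|),\qquad l\le m,\tag{7}$$

and use $\sigma_a$ for the $a$-th factor of (6). Each $\xi_l$ and $\eta_l$ then appears in the exponent with coefficient at most $\frac12$. As $\langle e^{\xi/2}\rangle=2$, we get

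$$|(A_{s+m}\cdots A_{s+1}1)(r)|\le\prod_{l=1}^m\frac{4C_P\,\sigma_l^{-p}e^{\sigma_l|r|}}{|s+l|\,|s+l-\nu|}.\tag{8}$$

For $\nu$ in a compact set avoiding $\mathbb N$, any small constant $\sigma_l=\sigma$ is admissible, so $|Q_m(r)|\le C^me^{m\sigma|r|}/m!^2$. Thus (5) converges, and $e^{-ikr}f\to1$ along every ray with $|\arg r|<\pi/2$. For $k$ in the fourth quadrant and $-\arg k<\arg r<\pi/2$, this solution decays and the one belonging to $-k$ grows. The zeros of $F$ in that quadrant are therefore exactly the resonances found by complex scaling. There $|l-\nu|\ge\kappa l$ with $\kappa=\cos\arg k$, and $\sigma=\kappa/2$ gives

$$|Q_m(0)|\le\frac{(2^{p+2}C_P\kappa^{-p-1})^m}{m!^2}.\tag{9}$$

In (6) the variable $\eta_j$ occurs only in the factors with $a\le j$. Hence $(\nu-j)^{pj+1}Q_m(0)$ is analytic at $\nu=j$. By the maximum principle, $F$ is meromorphic, with a pole of order at most $pj+1$ at each $j\in\mathbb N$ and no others. Also $F(\bar\nu)=\overline{F(\nu)}$. In counting resonances we include all zeros with $x>0$, with multiplicity. Those with $y=0$ are the antibound states.

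We shall also need the shifted series

$$U(s)=\sum_{m\ge0}(A_{s+m}\cdots A_{s+1}1)(0).$$

By (8) it converges locally uniformly for $\mathrm{Re}\,s\ge0$, $s\notin\nu-\mathbb N$. Formula (6) shows that $U(0)=F(\nu)$ and $U(\nu)=F(-\nu)$.

### 2.2 Bounds away from the poles

If $d(\nu)\ge\frac14$, the $a$-th smallest of the numbers $|l-\nu|$ is at least $\max(\frac14,\frac{a-1}2)\ge a/4$. Therefore

$$\prod_{l=1}^m|l-\nu|\ge 4^{-m}m!.\tag{10}$$

Let $|\nu|$ be large. For $m\le|\nu|/2$ take $\sigma_l=\frac12$ in (8), which gives

$$|Q_m(0)|\le(C/|\nu|)^m/m!.\tag{11}$$

For $m>|\nu|/2$ take $\sigma_l=d(\nu)/(8|\nu|)$. Condition (7) holds because $|l-\nu|\ge d(\nu)$ for $l\le2|\nu|$ and $|l-\nu|\ge l/2$ otherwise. With (10) and $m!\ge(|\nu|/2e)^m$ we obtain $|Q_m(0)|\le(C|\nu|^{p-2}d(\nu)^{-p})^m$. Hence, for a suitable $K\ge1$,

$$F(\nu)=1+O(1/|\nu|)\qquad\text{if}\quad d(\nu)\ge\max\big(\tfrac14,K|\nu|^{1-2/p}\big).\tag{12}$$

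In particular, all large zeros have $x>0$ and $|y|\le K|\nu|^\alpha$.

Next suppose that $\mathrm{Re}\,s\ge0$, $d(\nu-s)\ge\frac14$ and $\mathrm{Re}(\nu-s)\le H$, with $H\in\mathbb N$. Condition (7) is met by $\sigma_l=1/(8H)$ for $l\le H$ and $\sigma_l=\frac14$ for $l>H$. Put $h=\min(m,H)$. By (8), (10) and $H^h/h!\le e^H$, the $m$-th term of $U$ is at most

$$\frac{C^mH^{ph}}{m!^2}\le\frac{C^me^{2H}H^{p\alpha H}}{(m-h)!}.$$

Summation gives

$$|U(s)|\le C^HH^{p\alpha H},\tag{13}$$

with $C$ depending only on $P$.

## 3 A quantization rule for broad resonances

Fix $Y>0$, let $n$ be large, and take a non-integer $\nu$ in the cell

$$\mathcal D_n:\qquad n-\tfrac14\le x\le n+\tfrac54,\quad|y|\le Y.$$

We shall express $F$ through the elementary functions

$$T_j(\nu)=(-1)^{j-1}c_j\,\frac{e^{\mu(j-\nu)}}{(j-\nu)^{pj+1}},\qquad c_j=\frac{g^j\,(pj)!}{j!\,(j-1)!},\qquad\mu=2+\frac bp.\tag{14}$$

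The difficulty is that the terms of (5) with $m$ near $n$ contain the small denominators $l-\nu$. We avoid them by cutting the operator products in the middle, at $M=\lfloor n/2\rfloor$.

*Splitting the series.* Any product $B(s)$ of operators $w(s+l-D)$ and $P$ obeys $Br-rB=-\partial_sB$. Evaluating at $r=0$ and iterating, we find $(Bh)(0)=h(-\partial_s)(B1)(0)$ for every polynomial $h$ independent of $s$. The choices $h=P$ and $h=Q_M$ give

$$U(s)=1+P(-\partial_s)\big[w(s+1)U(s+1)\big],\tag{15}$$

$$F(\nu)=\sum_{m<M}Q_m(0)+\big[Q_M(-\partial_s)U\big](M).\tag{16}$$

By (11), the finite sum in (16) is $1+O(1/n)$.

For $h=\sum h_lr^l$, let $\hat h(z)=\sum h_l\,l!\,z^{-l-1}$ be its Laplace transform. If $\varphi$ is analytic at $0$, one checks on monomials that

$$-\partial_z\hat h=\widehat{rh},\qquad\varphi\hat h=\widehat{\varphi(D)h}+\text{regular terms},\qquad\mathop{\rm Res}_{z=0}\varphi\hat h=[h(\partial_z)\varphi](0).\tag{17}$$

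Put $\gamma=F(-\nu)/\nu$. At $s=\nu+z$, the function $wU$ has principal part $\gamma/z=\gamma\hat Q_0(z)$. Suppose its principal part at $s=\nu-l+1+z$ is $\gamma\hat Q_{l-1}(z)$. By (15) and (17), that of $U$ at $s=\nu-l+z$ is $\gamma\widehat{PQ_{l-1}}(z)$. Since $w(\nu-l+z)=w(l-z)$, that of $wU$ is $\gamma\hat Q_l(z)$. This induction gives all the principal parts of $U$ in $\mathrm{Re}\,s>0$.

By Cauchy's formula, the last term of (16) is $-\frac1{2\pi i}\oint\hat Q_M(M-s)U(s)\,ds$ over a small circle about $M$. Let $L\ge Y+3$ be an integer, to be fixed later. Enlarge the circle to a rectangle $\mathcal C$ with horizontal sides $\mathrm{Im}\,s=\pm L$. Place its vertical sides at distances between $L$ and $L+1$ from $M$, on lines where $\mathrm{Re}(\nu-s)\in\frac12+\mathbb Z$. We label the pole $s=\nu-l$ by $j=M+l$ and compute its residue by (17). The result is

$$F=1+O(1/n)+\sum_j\mathcal R_j-\frac1{2\pi i}\oint_{\mathcal C}\hat Q_M(M-s)U(s)\,ds,\tag{18}$$

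$$\mathcal R_j=\gamma\,\widehat{Q_MPQ_{M'}}(j-\nu),\qquad M'=j-1-M.$$

The sum includes $j=n$ and $j=n+1$, and all its indices satisfy $|j-n|\le L+3$. Both $M$ and $M'$ are $n/2+O(1)$, so $Q_M$ and $Q_{M'}$ contain no small denominators.

*The residues.* Factor $P=g\prod_{t=1}^p(r+z_t)$, where $\sum z_t=b$. Represent $Q_M$ and $Q_{M'}$ by (6) with $s=0$, using independent families $X_l$ and $X_l'$. With $q=pj$ and $(\cdot)_m$ the rising factorial,

$$Q_MPQ_{M'}=\frac{g^j\,\big\langle\prod_{a=1}^q(r+Z_a)\big\rangle}{M!\,M'!\,(1-\nu)_M(1-\nu)_{M'}}.$$

Each $Z_a$ is the sum of some $z_t$ and one of the $j$ quantities $0$, $X_l+\cdots+X_M$, $X'_l+\cdots+X'_{M'}$.

Let $\bar e_l$ be the mean of $Z_{a_1}\cdots Z_{a_l}$ over tuples of distinct indices, with $\bar e_0=1$ and $\bar e_l=0$ for $l>q$. The Laplace transform of $\prod(r+Z_a)$ is then

$$\frac{q!}{z^{q+1}}\Psi(z),\qquad\Psi(z)=\sum_l\bar e_l\frac{z^l}{l!}.\tag{19}$$

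Put $Z=q^{-1}\sum Z_a$ and $S_t=q^{-1}\sum|Z_a|^t$. The power $Z^l$ is the same mean taken over all tuples. For $l\ge2$, the tuples with a repeated index form a fraction at most $\binom l2/q$, and they contribute at most $\binom l2q^{-1}S_2S_1^{l-2}$. Maclaurin's inequality gives $|\bar e_l|\le S_1^l\le S_2S_1^{l-2}$. Therefore $|\bar e_l-Z^l|\le l(l-1)q^{-1}S_2S_1^{l-2}$, and

$$|\Psi(z)|\le e^{|z|S_1},\qquad|\Psi(z)-e^{zZ}|\le\frac{|z|^2}{q}S_2\,e^{|z|S_1}.\tag{20}$$

For the indices involved, $|l-\nu|\ge l/2$, so $|X_l|\le(\xi_l+2\eta_l)/l$. Each $X_l$ occurs in $l$ of the partial sums, and likewise for $X_l'$. Hence $S_1\le C+j^{-1}\sum(\xi+2\eta)$, with $j-1$ independent summands, and $\langle e^{tS_1}\rangle=O(1)$ for bounded $t$. Minkowski's inequality gives

$$\langle|X_l+\cdots+X_M|^4\rangle^{1/4}\le C\big(1+\log(M/l)\big),$$

so that $\langle S_2^2\rangle\le\langle S_4\rangle=O(1)$. By (20) and the Cauchy–Schwarz inequality,

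$$\langle\Psi(z)\rangle=\langle e^{zZ}\rangle+O(1/n)\qquad\text{for bounded }z.$$

The last average is explicit, because $Z=b/p+j^{-1}(\sum lX_l+\sum lX'_l)$. At $z=j-\nu$, each index $l$ contributes the factor

$$\Big(1-\frac zj\Big)^{-1}\Big(1-\frac{zl}{j(l-\nu)}\Big)^{-1}=\Big(\frac j\nu\Big)^2\,\frac{l-\nu}{l-j}.$$

There are $j-1$ factors, each $1+O(1/n)$. Their product is thus bounded away from zero, and the error above is also a relative one. We have

$$\langle e^{zZ}\rangle=e^{zb/p}\Big(\frac j\nu\Big)^{2j-2}\frac{(1-\nu)_M(1-\nu)_{M'}}{(1-j)_M(1-j)_{M'}}.$$

Since $M+M'=j-1$,

$$M!\,M'!\,(1-j)_M(1-j)_{M'}=(-1)^{j-1}(j-1)!^2.$$

Moreover $(j/\nu)^{2j-2}=e^{2z}(1+O(1/n))$, and $\gamma=j^{-1}(1+O(1/n))$ by (12). Collecting the factors,

$$\mathcal R_j=T_j(\nu)\,\big(1+O(1/n)\big).\tag{21}$$

*The remainder.* Apply (19) and the first bound of (20) to $Q_M$ alone. On $\mathcal C$ this gives $|\hat Q_M(M-s)|\le C^nn^{(p-2)M}L^{-pM}$. The bound (13) holds there with $H=n-M+L+3$. So the integral in (18) is at most

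$$C^nL^{-pM}\,n^{(p-2)M+p\alpha(n-M)}.$$

Here $C$ is independent of $L$, because the remaining $L$-dependent factors are polynomial in $n$ and hence below $2^n$ for large $n$.

For $p=1$ this bound is eventually smaller than $2^{-n}$. For $p\ge2$ it equals $C^nL^{-pM}n^{(p-2)n}$, while Stirling's formula gives $|T_n|\ge c^nn^{(p-2)n}$ on $\mathcal D_n$, with $c$ independent of $L$. We now fix $L$ so large that the integral is at most $2^{-n}|T_n|$.

Finally, let $j\ne n,n+1$ be an index in (18). Then $|x-j|\ge\frac34$, whereas $x$ is within $\frac12$ of $n$ or $n+1$. As $|y|\le Y$, it follows that $|\nu-j|\ge(1+c)\,d(\nu)$. The coefficients $c_j$ in the sum differ only by powers of $n$. Hence $T_j$ is exponentially small compared with $|T_n|+|T_{n+1}|$. We have proved the following.

**Theorem 1.** *For every $Y>0$, uniformly for non-integer $\nu\in\mathcal D_n$ as $n\to\infty$,*

$$F(\nu)=1+T_n+T_{n+1}+O\!\left(\frac{1+|T_n|+|T_{n+1}|}{n}\right).\tag{22}$$

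*In particular, the pole at $\nu=n$ has order exactly $pn+1$ for large $n$.*

The quantization rule for broad resonances is thus

$$1+T_n(\nu)+T_{n+1}(\nu)=0,\qquad n\le x\le n+1.\tag{23}$$

### 3.1 The number of resonances

Choose $x_0$ within $\frac1{10}$ of $n+\frac12$ so that $F$ has no zero on the line $x=x_0$. To the left of this line there are $\frac p2n^2+O(n)$ poles, counted with multiplicity. By (12) and the argument principle, the number of zeros differs from this by $1/2\pi$ times the change of $\arg F$ along the line. Put $\Lambda=\lceil2Kn^\alpha\rceil$. By (12), the part $|y|\ge\Lambda$ contributes $O(1)$.

On the remaining segment we use Backlund's device from the theory of the zeta function [12]. Let

$$\Phi(z)=\tfrac12\big[F(x_0+z)+F(x_0-z)\big],\qquad\text{so that}\qquad\Phi(iy)=\mathrm{Re}\,F(x_0+iy).$$

If $\Phi$ has $m$ zeros on $[-i\Lambda,i\Lambda]$, the argument changes by at most $\pi(m+1)$ there.

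Apply Jensen's formula to $\Phi$ on the disc $|z-i\Lambda|\le\sqrt{17}\,\Lambda$. At the centre, $\Phi=1+o(1)$. The boundary meets the real axis at the integers $\pm4\Lambda$ and stays at distance at least $\frac14$ from the poles. On it, (13) with $s=0$ and $H=2n$ gives $\log|\Phi|\le C(n+\alpha n\log n)\le Cn\Lambda$. The disc contains $O(n\Lambda)$ poles with multiplicity, and each contributes at most $\log\sqrt{17}$. Each zero on the segment contributes at least $\log(\sqrt{17}/2)>0$. Hence $m=O(n\Lambda)$.

The number of zeros with $x<x_0$ is therefore $\frac p2x_0^2+O(x_0^{1+\alpha})$, and by monotonicity this holds for all large $x_0$. Large zeros satisfy $0\le|\nu|-x\le K|\nu|^\alpha$, so the same formula counts those with $|\nu|\le x_0$. Setting $x_0=2R$ gives the counting law.

**Theorem 2.** *The resonances of (3) satisfy $\mathrm{Re}\,k=O(|k|^\alpha)$ as $|k|\to\infty$, and*

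$$N(R)=2pR^2+O(R^{1+\alpha}),\qquad\alpha=\max(0,1-2/p).\tag{24}$$

The leading term depends only on the degree of $P$, and not on the strength of the barrier.

### 3.2 Application: the BBJS barrier

Let $p=2$ and $\rho=2\sqrt g$. For (1) we have $\rho=2\sqrt{V_0}/\lambda^2$ and $\mu=2$. Stirling's formula gives $c_n=\rho^{2n}\sqrt{n/\pi}\,(1+O(1/n))$. By (12) and (14), one fixed $Y$ covers all large zeros of $F$ and all roots of (23).

*The limiting pattern.* Let $\nu_0$, with $n\le\mathrm{Re}\,\nu_0\le n+1$, be a zero of $F$ or a root of (23). It is not within $\min(\rho/2,\frac14)$ of an integer, since a single $T_j$ dominates there. Consequently

$$\frac1{2n}\log|T_j(\nu_0)|=\log\frac{\rho}{|\nu_0-j|}+O\Big(\frac{\log n}n\Big),\qquad j=n,n+1.$$

At $\nu_0$ the two largest of $1,|T_n|,|T_{n+1}|$ agree within a factor $3$. So the two smallest of $\rho,\ |\nu_0-n|,\ |\nu_0-n-1|$ differ by $O(\log n/n)$. This places $\nu_0$ within $O(\log n/n)$ of the periodic set

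$$\Sigma=\{\mathrm{dist}(\nu,\mathbb Z)=\rho\}\ \cup\ \{x\in\tfrac12+\mathbb Z,\ \mathrm{dist}(\nu,\mathbb Z)\le\rho\}.$$

For $\rho<\frac12$ this is a row of disjoint circles. For $\rho>\frac12$ it consists of the outer *arcs* of overlapping circles and their common chords, the *rungs*. We call the points where neighbouring circles meet *junctions*.

*Accuracy of the rule.* Put $\nu=\nu_0+u/n$ with $|u|\le1$. Divide $F$ and the left side of (23) by $1+|T_n(\nu_0)|+|T_{n+1}(\nu_0)|$. Both become $h(u)+O(1/n)$, where

$$h(u)=t_0+t_1e^{2u/(n-\nu_0)}+t_2e^{2u/(n+1-\nu_0)},\qquad|t_0|+|t_1|+|t_2|=1.$$

The three exponents are bounded and uniformly separated, and $h(0)=O(1/n)$. Inverting their Vandermonde matrix gives $|h'(0)|+|h''(0)|\ge c$.

For small $t$, take the circle $|u|=t$ if $|h'(0)|\ge t|h''(0)|$, and $|u|=4t$ otherwise. On that circle Taylor's formula gives $|h(u)-h(0)|\ge ct^2$. Choose $t$ to be a large multiple of $n^{-1/2}$. By Rouché's theorem, $F$ and the left side of (23) have equally many zeros in a disc of radius $O(n^{-3/2})$ about $\nu_0$. This holds at the junctions too. Away from them one of the three terms is exponentially negligible, and the rule can be solved.

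*The arcs.* Near an arc centred at $n$, use the coordinate $\omega=(\nu-n)e^{\mu(\nu-n)/(2n+1)}$. It differs from $\nu-n$ by $O(1/n)$ on bounded sets, so it is conformal there. Then

$$T_n=\frac{(-1)^nc_n}{\omega^{2n+1}},\qquad F=1+T_n+O\Big(\frac{1+|T_n|}n\Big).$$

A zero requires $T_n=-1+O(1/n)$. So $\omega$ lies within $O(n^{-2})$ of one of the points

$$\zeta_m=(-1)^{n+1}c_n^{1/(2n+1)}e^{2\pi im/(2n+1)},\qquad m=0,\dots,2n.$$

Conversely, on the circle $|\omega/\zeta_m-1|=Cn^{-2}$ we have $|1+T_n|\ge C/n$. For large $C$, Rouché's theorem gives exactly one zero inside. Returning to $\nu$,

$$\nu=n+\zeta_m-\frac{\mu\zeta_m^2}{2n}+O(n^{-2}),\qquad|\mathrm{Re}\,\zeta_m|<\tfrac12.\tag{25}$$

*The rungs.* We do this calculation for any $p\ge2$. Write $\nu=n+\frac12+\frac i2\tan\theta$ with $|\mathrm{Re}\,\theta|<\pi/2$. Then $\nu-n=e^{i\theta}/(2\cos\theta)$ and $n+1-\nu=e^{-i\theta}/(2\cos\theta)$. With $J=2pn+p+2$, formula (14) gives

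$$\frac{T_{n+1}}{T_n}=(-1)^{pn}e^{iJ\phi},\qquad\phi=\theta-\frac iJ\log\Big[\frac{c_{n+1}}{c_n}\,e^\mu(2\cos\theta)^p\Big].\tag{26}$$

Here $c_{n+1}/c_n=gp^pn^{p-2}(1+O(1/n))$. So $\phi=\theta+O(\log n/n)$ is a conformal coordinate near any compact part of $(-\frac\pi2,\frac\pi2)$.

Where the term $1$ is negligible, we divide (22) by $T_n$ and argue as for the arcs. There is exactly one zero within $O(n^{-2})$ of each solution of $(-1)^{pn}e^{iJ\phi}=-1$, and there are no others. For $p=2$ these solutions are $\theta_m=(2m+1)\pi/(4n+4)$, with $m\in\mathbb Z$ and $|\theta_m|<\pi/2$. Inverting (26),

$$\nu=n+\frac12+\frac i2\tan\theta_m-\frac{\mu+2\log(2\rho\cos\theta_m)}{8n\cos^2\theta_m}+O(n^{-2}),\qquad2\rho\cos\theta_m>1.\tag{27}$$

*Consequences.* The largest value of $y$ on $\Sigma$ is $\rho$, and the zeros (25) approach it. This gives $\limsup\mathrm{Re}\,k=\rho/2$.

For small fixed $t$, (25) gives $\frac{4n}\pi\arcsin(t/\rho)+o(n)$ zeros with $\big||\nu|-n\big|\le t$. A remainder $o(R)$ in (24) would give $4tn+o(n)$ for every such $t$, which is impossible.

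If $\rho<\frac12$, the Rouché disc about the real point $\zeta_0$ is symmetric under conjugation, so its only zero is real. If $\rho\ge\frac12$, then on the interval $(n,n+1)$ both $T_n$ and $T_{n+1}$ have the sign $(-1)^n$, and one of them exceeds $c\sqrt n$ in modulus. By (22) there is no real zero in that interval for large $n$. In summary:

**Theorem 3.** *Let $p=2$ and $g>0$.*

1. *For large $n$, each resonance with $n\le x\le n+1$ lies within $O(\log n/n)$ of $\Sigma$. It lies within $O(n^{-3/2})$ of a zero of $1+T_n+T_{n+1}$, and each root of (23) lies within $O(n^{-3/2})$ of a resonance.*
2. *Fix $\delta>0$. For large $n$, each such resonance at distance at least $\delta$ from the junctions is simple and is given by (25) or (27). Each value (25) or (27) at distance at least $\delta$ from the junctions accounts for exactly one resonance.*
3. *$\limsup\mathrm{Re}\,k=\sqrt g$, and $N(R)=4R^2+O(R)$ with a remainder that is not $o(R)$.*
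4. *There are infinitely many antibound states if and only if $g<1/16$.*

Restoring $\lambda$ gives (2). Through (4), formulas (25) and (27) determine $E$ and $\Gamma$ with absolute error $O(1/n)$, while neighbouring resonances are separated by distances of order one in the $\epsilon$-plane.

For $\rho>\frac12$, counting the values (25) and (27) and comparing with (24) shows that the rungs carry the asymptotic fraction $\frac2\pi\arccos\frac1{2\rho}$ of all resonances. For the usual parameters $V_0=15$, $\lambda=1$, this is about $96\%$.

### 3.3 Barriers of other degrees

For $p=1$, (12) confines the large zeros to the discs $|\nu-n|<\frac14$, where $T_{n\pm1}$ are negligible. There $T_n=c_n\omega^{-n-1}$, with $\omega=(\nu-n)e^{\mu(\nu-n)/(n+1)}$ and $c_n=g^n/(n-1)!$. The argument used for the arcs gives one simple zero for each root of $\omega^{n+1}=-c_n$.

For $p\ge3$, the term $1$ is negligible throughout $\mathcal D_n$, for every fixed $Y$. A zero requires $|T_{n+1}/T_n|=1+O(1/n)$, which forces $x=n+\frac12+O(\log n/n)$. Then (26) applies, with solutions spaced by $2\pi/J$. The number of zeros in the cell with $y_1\le y\le y_2$ is therefore

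$$\frac{pn}\pi\big(\arctan2y_2-\arctan2y_1\big)+O(\log n).$$

Summing over $n<2R$ and dividing by (24), we obtain the second part of the next result.

**Theorem 4.** *For $p=1$, the large resonances form rings of $n+1$ simple zeros about $\nu=n$, with radius asymptotic to $eg/n$. For $p\ge3$, the fraction of the resonances in $|k|\le R$ that have $t_1\le\mathrm{Re}\,k\le t_2$ tends, as $R\to\infty$, to*

$$\frac1\pi\int_{t_1}^{t_2}\frac{4\,dt}{1+16t^2}.$$

This Cauchy law is the same for all $P$ of degree at least three. The BBJS barrier is thus a borderline case: $\mathrm{Re}\,k$ tends to zero for $p=1$, has a finite positive upper limit for $p=2$, and is unbounded for $p\ge3$.

## 4 Susy partners and concluding remarks

The results pass to the real supersymmetric partners of the barrier by the standard formulas for two Darboux transformations with conjugate energies [13]. Let $u$ be the exact Siegert function of a resonance $k_0$ in the fourth quadrant, and let $W$ denote the Wronskian. The partner is

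$$\widetilde V=V-2\big(\ln W(u,\bar u)\big)'',\qquad W(u,\bar u)=(k_0^2-\bar k_0^2)\int_0^r|u|^2.$$

It is smooth for $r>0$ and behaves like $6/r^2$ at the origin. A regular solution $\psi$ is mapped to the regular solution $W(u,\bar u,\psi)/W(u,\bar u)$. At large $r$, this multiplies $e^{\pm ikr}$ by $-(\pm k-k_0)(\pm k+\bar k_0)$. The scattering matrices are therefore related by

$$\widetilde{\mathsf S}(k)=\mathsf S(k)\,\frac{(k-k_0)(k+\bar k_0)}{(k+k_0)(k-\bar k_0)}.$$

One mirror pair of poles is removed and the others are unchanged. Theorems 2–4 thus hold for the resonance poles of $\widetilde V$ as well.

The same formula decides the question of time delay raised in [3], where longer delays were expected for the partners. For the Wigner delay $t_d=d\arg\mathsf S/dE$ and every $k>0$,

$$\tilde t_d-t_d=\frac{\mathrm{Im}\,k_0}{k}\left(\frac1{|k-k_0|^2}+\frac1{|k+k_0|^2}\right)<0.$$

A partner built in this way from an exact Siegert function always has the shorter delay.

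Our estimates concern $s$-waves and a fixed potential, and we have not tracked how their constants depend on $V_0$. The finitely many resonances outside the range of Theorem 3 include the narrow ones of [3]. In the fourth quadrant they obey the exact condition $F=0$, whose truncation error is bounded explicitly by (9). Two questions remain open: the transition from the familiar string to the chain $\Sigma$ when $V_0$ is large, and the optimality of the exponent $1-2/p$ for $p\ge3$.

## References

[1] Siegert AJF, *Phys Rev* **56** 750 (1939)

[2] Bain RA, Bardsley JN, Junker BR and Sukumar CV, *J Phys B* **7** 2189 (1974)

[3] Fernández-García N and Rosas-Ortiz O, *Extended WKB method, resonances and supersymmetric radial barriers*, arXiv:1103.3692

[4] Connor JNL and Smith AD, *J Chem Phys* **78** 6161 (1983); Mur VD and Popov VS, *JETP* **77** 18 (1993)

[5] Helffer B and Sjöstrand J, *Résonances en limite semi-classique*, Mém Soc Math France **24–25** (1986)

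[6] Sofianos SA and Rakityansky SA, *Exact method for locating potential resonances and Regge trajectories*, arXiv:nucl-th/9607028; see also Korsch HJ, Laurent H and Möhlenkamp R, *J Phys B* **15** 1 (1982)

[7] Regge T, *Nuovo Cimento* **8** 671 (1958); Zworski M, *J Funct Anal* **73** 277 (1987); Froese R, *J Differential Equations* **137** 251 (1997); Korotyaev E, *Asymptot Anal* **37** 215 (2004)

[8] Christiansen TJ and Cunningham T, arXiv:2311.00804; Belov Y and Gubkin P, arXiv:2602.04828

[9] Ma ST, *Phys Rev* **69** 668 (1946); Moroz A and Miroshnichenko AE, arXiv:1906.04031; Garcia J, arXiv:2309.06605

[10] Brown BM and Eastham MSP, *Analytic continuation and resonance-free regions for Sturm–Liouville potentials with power decay*, arXiv:math/0006064, Section 4.6

[11] Peierls RE, *Proc R Soc Lond A* **253** 16 (1959); Martin A, *Nuovo Cimento* **14** 403 (1959)

[12] Titchmarsh EC, *The Theory of the Riemann Zeta-Function*, 2nd ed, Oxford University Press (1986), Section 9.4

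[13] Fernández DJ, Muñoz R and Ramos A, *Phys Lett A* **308** 11 (2003); Baye D, Sparenberg JM, Pupasov-Maksimov AM and Samsonov BF, *Single- and coupled-channel radial inverse scattering with supersymmetric transformations*, arXiv:1401.0439
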